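\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Simultaneous exponents of affine subspaces]{Simultaneous Diophantine exponents of affine subspaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Zhang's theorem that an affine subspace of $\R^n$ and its nondegenerate submanifolds have the same simultaneous Diophantine exponent. The Kleinbock--Margulis nondivergence theorem is replaced by a gap between successive minima and one covering argument.
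\end{abstract}

\maketitle

\section{Introduction}

The simultaneous Diophantine exponent of $\y\in\R^n$ is
\[
\sigma(\y)=\sup\bigl\{v \bigm| \operatorname{dist}(q\y,\Z^n)<|q|^{-v}\text{ for infinitely many } q\in\Z\bigr\}.
\]
The choice of norm does not matter, and we use the Euclidean one. Dirichlet's theorem gives $\sigma(\y)\geqslant 1/n$. For a measure $\nu$ on $\R^n$, let $\sigma(\nu)$ be the essential supremum of $\sigma$. For a submanifold $M$, let $\sigma(M)$ be the exponent of its volume measure. One calls $M$ extremal when $\sigma(M)=1/n$.

Let $L\subset\R^n$ be an affine subspace and $U\subset\R^d$ an open set. A map $\f:U\to L$ is \emph{nondegenerate in $L$ at $z$} if, for some $l$, it is $C^l$ near $z$ and its partial derivatives of orders $1,\dots,l$ at $z$ span the linear part of $L$. A submanifold of $L$ is \emph{nondegenerate in $L$} if its local parametrizations have this property almost everywhere.

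Sprind\v{z}uk \cite{Sp} solved Mahler's problem by showing that the curve $(x,x^2,\dots,x^n)$ is extremal. Kleinbock and Margulis \cite{KM} extended this to all manifolds nondegenerate in $\R^n$. Kleinbock then showed that a manifold nondegenerate in $L$ inherits from $L$ both extremality \cite{K1} and the exponent for linear forms \cite{K2}. Our subject is the simultaneous counterpart, due to Zhang.

\begin{thm}[{\cite[Theorem 1.3]{Z}}]\label{thm:main}
For every affine subspace $L\subset \R^n$ and every submanifold $M$ nondegenerate in $L$,
\[
\sigma(M)=\sigma(L)=\inf_{\y\in L}\sigma(\y)=\inf_{\y\in M}\sigma(\y).
\]
\end{thm}

We prove this in the full generality of \cite{Z}, that is, for Federer measures on Besicovitch spaces (Theorem~\ref{thm:general}).

The proof in \cite{Z} rests on the quantitative nondivergence theorem of \cite{KM}, as refined in \cite[Theorem 2.2]{K2}. Later work shortened the deduction of such inheritance statements from that theorem \cite{K3}, \cite[Theorem 4]{BS}, and extended the method to more measures \cite{DFSU}. The difficulty remains in the nondivergence theorem. It is proved in \cite{KM,K2} by an induction over partially ordered sets, with a new covering at each stage, which attaches a flag of sublattices to most points. De Saxc\'e \cite{S} gave another proof, using Harder--Narasimhan filtrations and Grayson polygons.

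We use neither this theorem nor any flag or filtration. A lattice with a very short vector has a large gap between two consecutive minima. In the corresponding rank, one primitive subgroup therefore has much smaller covolume than all the others. We sort the points by that rank and by the size of that covolume. Within one class different subgroups do not interfere, so one covering bounds the measure of the class. At time $t$ there are $O(t)$ classes, each exponentially small, and this suffices.

The ingredients have earlier sources. The effect of a gap on covolumes goes back to Mahler's compound bodies \cite{M}, and a similar uniqueness of small subgroups is used in \cite{EMM}. The maximal balls of Lemma~\ref{lem:cover} appear in the inductive step of \cite{KM,K2}, and isolating one small function recalls the essential domains of \cite{Sp}. Lower bounds for covolumes are obtained from a single point as in \cite{K3}, and transported by linearity as in \cite{K2,BS}. What appears to be new is the sorting, which removes the induction.

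The measure estimate is proved in \S2 and the main theorem in \S3. We include a proof that nondegenerate maps are good, so the only substantial results we quote are Minkowski's second theorem and Besicovitch's covering theorem. In \S4 we recover Zhang's formula for hyperplanes, and in \S5 we compare our estimate with that of \cite{KM}.

\section{Quantitative nondivergence}

For a discrete subgroup $\Gamma\subset\R^{n+1}$ of rank $j\geqslant1$, let $\|\Gamma\|$ be its covolume in its linear span. Let $\lambda_i(\Gamma)$ be the least $r$ such that $\Gamma$ has $i$ independent vectors of length at most $r$. By Minkowski's second theorem \cite[Chapter VIII]{C}, there is $\kappa=\kappa(n)\in(0,1]$ such that
\begin{equation}\label{eq:mink}
\kappa\,\lambda_1(\Gamma)\cdots\lambda_j(\Gamma)\leqslant\|\Gamma\|\leqslant\lambda_1(\Gamma)\cdots\lambda_j(\Gamma).
\end{equation}
A subgroup of a lattice is \emph{primitive} if it is the intersection of the lattice with a linear subspace. Let $\mathcal P_j$ be the set of primitive subgroups of $\Z^{n+1}$ of rank $j$, and put $\mathcal P=\mathcal P_1\cup\dots\cup\mathcal P_n$.

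We adapt the flow to the exponent being tested. Fix $v\geqslant1/n$, and for $t\geqslant0$ put
\[
g_t=\diag(e^{vt},\dots,e^{vt},e^{-t}),\qquad
u_\y=\begin{pmatrix}I_n&\y\\0&1\end{pmatrix}.
\]
The lattice $g_tu_\y\Z^{n+1}$ has covolume $e^{(nv-1)t}\geqslant1$ and consists of the vectors
\begin{equation}\label{eq:vec}
\bigl(e^{vt}(q\y+\p),\,e^{-t}q\bigr),\qquad \p\in\Z^n,\ q\in\Z.
\end{equation}
Write $\delta_t(\y)=\lambda_1(g_tu_\y\Z^{n+1})$. By \eqref{eq:vec}, $\delta_t(\y)\geqslant e^{-t}$. We need the following form of the usual correspondence between exponents and orbits.

\begin{lem}\label{lem:dani}
{\rm(a)} If $\sigma(\y)<v$, then $\inf_{t\geqslant0}\delta_t(\y)>0$.

{\rm(b)} If $\sigma(\y)>v$, then there is $\varepsilon>0$ such that $\delta_t(\y)<e^{-\varepsilon t}$ for infinitely many $t\in\N$.
\end{lem}

\begin{proof}
(a) There is $c\in(0,1]$ with $\|q\y+\p\|\geqslant c|q|^{-v}$ whenever $q\neq0$. A nonzero vector \eqref{eq:vec} thus has length at least $c$ if $0<|q|\leqslant e^t$, and at least $1$ otherwise.

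(b) Choose $\varepsilon\in(0,1/2)$ with $v'=(v+2\varepsilon)/(1-2\varepsilon)<\sigma(\y)$. The inequality $\|q\y+\p\|<|q|^{-v'}$ has solutions with $|q|$ arbitrarily large. For $t=\lfloor(1-2\varepsilon)^{-1}\log|q|\rfloor$, the vector \eqref{eq:vec} has length at most $(1+e)e^{-2\varepsilon t}$. This is less than $e^{-\varepsilon t}$ when $|q|$ is large.
\end{proof}

We take the following terminology from \cite{KM,KLW,K2}. Let $X$ be a metric space, $\mu$ a nonzero locally finite Borel measure on $X$, and $S=\supp\mu$. Balls are open, and $\|\varphi\|_{\mu,B}=\sup_{B\cap S}|\varphi|$.

The space $X$ is \emph{$N$-Besicovitch} if, whenever each point of a bounded set is the center of a given ball, countably many of these balls cover the set with multiplicity at most $N$. It is \emph{Besicovitch} if this holds for some $N$. In such a space a set that is null near each of its points is null. In particular $\mu(X\smallsetminus S)=0$.

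The measure $\mu$ is \emph{$D$-Federer on $V$} if $\mu(B(x,3r))\leqslant D\mu(B(x,r))$ whenever $x\in S$ and $B(x,3r)\subset V$. It is \emph{Federer} if almost every point has a neighborhood on which this holds for some $D$.

A function $\varphi$ is \emph{$(C,\alpha)$-good on $V$}, where $C,\alpha>0$, if for all balls $B\subset V$ centered in $S$ and all $\varepsilon>0$,
\[
\mu\{x\in B\mid|\varphi(x)|<\varepsilon\}\leqslant C\bigl(\varepsilon/\|\varphi\|_{\mu,B}\bigr)^\alpha\mu(B).
\]

For the rest of this section, $X$ is $N$-Besicovitch, $B=B(z,r)$ with $z\in S$, and $\mu$ is finite and $D$-Federer on $\tilde B=B(z,7r)$. Given $0<\theta\leqslant1$ and $s>0$, call an indexed family of numbers \emph{$\theta$-split at level $s$} if one member is less than $\theta s$ and all the others are at least $s$.

\begin{lem}\label{lem:cover}
Let $(\varphi_i)$ be a countable family of continuous nonnegative functions on $\tilde B$. Suppose that each is $(C,\alpha)$-good on $\tilde B$ and has $\|\varphi_i\|_{\mu,B}>s$. Let $E$ be the set of $x\in B\cap S$ for which $(\varphi_i(x))$ is $\theta$-split at level $s$. Then
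\[
\mu(E)\leqslant CDN\theta^\alpha\mu(\tilde B).
\]
\end{lem}

\begin{proof}
Take $x\in E$, and let $\varphi$ be the member of the family with $\varphi(x)<\theta s$. Let $r_x$ be the distance from $x$ to $\{x'\in\tilde B\cap S\mid\varphi(x')\geqslant s\}$. This set meets $B$ and $\varphi$ is continuous, so $0<r_x<2r$.

At any point of $E\cap B(x,r_x)$ we have $\varphi<s$. So $\varphi$ is the exceptional member at that point too, and in fact $\varphi<\theta s$ there. The ball $B(x,3r_x)$ lies in $\tilde B$ and contains a point of $S$ where $\varphi\geqslant s$. Hence
\[
\mu\bigl(E\cap B(x,r_x)\bigr)\leqslant C\theta^\alpha\mu\bigl(B(x,3r_x)\bigr)\leqslant CD\theta^\alpha\mu\bigl(B(x,r_x)\bigr).
\]
Now sum over countably many balls $B(x,r_x)$ that cover $E$ with multiplicity at most $N$.
\end{proof}

\begin{lem}\label{lem:gap}
Let $0<\eta<1$, and let $\Lambda\subset\R^{n+1}$ be a lattice of covolume at least $1$ with $\lambda_1(\Lambda)<\eta^n$. Then there are $j\in\{1,\dots,n\}$ and $s\in[\lambda_1(\Lambda)^n,1]$ such that, among the primitive subgroups of $\Lambda$ of rank $j$, one has covolume at most $\eta s$ and all the others have covolume at least $\kappa s$.
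\end{lem}

\begin{proof}
Write $\lambda_i=\lambda_i(\Lambda)$. The inequality $\lambda_j<\eta^{n+1-j}$ holds for $j=1$, and by \eqref{eq:mink} it fails for $j=n+1$. Take the largest $j$ for which it holds. Then
\[
\lambda_j<\eta\qquad\text{and}\qquad\lambda_{j+1}\geqslant\eta^{n-j}>\lambda_j/\eta.
\]
Put $s=\lambda_1\cdots\lambda_j/\eta$, so that $\lambda_1^n\leqslant s\leqslant1$.

Let $W$ be spanned by independent vectors of $\Lambda$ of lengths $\lambda_1,\dots,\lambda_j$. By \eqref{eq:mink}, $\|\Lambda\cap W\|\leqslant\eta s$. Any other primitive subgroup $\Gamma$ of rank $j$ is not contained in $W$, and every vector of $\Lambda\smallsetminus W$ has length at least $\lambda_{j+1}$. Thus $\lambda_j(\Gamma)\geqslant\lambda_{j+1}$, while $\lambda_i(\Gamma)\geqslant\lambda_i$ for $i<j$. By \eqref{eq:mink} again,
\[
\|\Gamma\|\geqslant\kappa\,\lambda_1\cdots\lambda_{j-1}\lambda_{j+1}\geqslant\kappa s.\qedhere
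\]
\end{proof}

\begin{prop}\label{prop:nondiv}
Let $h:\tilde B\to\GL_{n+1}(\R)$ be continuous with $|\det h|\geqslant1$, and let $0<\rho\leqslant\kappa$. Suppose that for each $\Gamma\in\mathcal P$ the function $\varphi_\Gamma(x)=\|h(x)\Gamma\|$ is $(C,\alpha)$-good on $\tilde B$ and has $\|\varphi_\Gamma\|_{\mu,B}>\rho$. Then for $t\in\N$ and $0<\eta\leqslant\rho/e$, the set
\[
\{x\in B\mid e^{-t}\leqslant\lambda_1(h(x)\Z^{n+1})<\eta^n\}
\]
has measure at most $n(nt+1)\,CDN(e\eta/\rho)^\alpha\mu(\tilde B)$.
\end{prop}

\begin{proof}
Put $\theta=e\eta/\rho$. For $x$ in this set, apply Lemma~\ref{lem:gap} to $h(x)\Z^{n+1}$ to get $j$ and $s\in[e^{-nt},1]$. Choose $m\in\{0,1,\dots,nt\}$ with $e^{-m}\leqslant s<e^{1-m}$. Then $\eta s<\theta\rho e^{-m}$ and $\kappa s\geqslant\rho e^{-m}$. So the family $(\varphi_\Gamma(x))_{\Gamma\in\mathcal P_j}$ is $\theta$-split at level $\rho e^{-m}\leqslant\rho$. Apply Lemma~\ref{lem:cover} to each of the $n(nt+1)$ pairs $(j,m)$.
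\end{proof}

\section{Applications to exponents}

Let $\f=(f_1,\dots,f_n):X\to L$ be continuous and let $z\in S$. The pair $(\f,\mu)$ is \emph{good at $z$} if there are $C,\alpha$ and a neighborhood of $z$ on which all linear combinations of $1,f_1,\dots,f_n$ are $(C,\alpha)$-good. It is \emph{nonplanar in $L$ at $z$} if $\f(B\cap S)$ has affine span $L$ for every ball $B$ centered at $z$.\footnote{The definition in \cite{Z} is printed with ``some'' neighborhood. The discussion that follows it, and its source \cite{K2}, show that ``every'' is meant.} We omit ``at $z$'' when the property holds for almost every $z$.

If $\Gamma\in\mathcal P_j$ and $\w$ is the exterior product of a basis of $\Gamma$, then $\|g_tu_\y\Gamma\|=\|g_tu_\y\w\|$. Write $\w=\w'+\w''\wedge\e_{n+1}$ with $\w',\w''\in\bigwedge\R^n$. Since $u_\y$ fixes $\R^n$ and sends $\e_{n+1}$ to $\y+\e_{n+1}$,
\begin{equation}\label{eq:affine}
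g_tu_\y\w=e^{jvt}(\w'+\w''\wedge\y)+e^{((j-1)v-1)t}\,\w''\wedge\e_{n+1}.
\end{equation}
This is an affine function of $\y$. Suppose that $Y\subset L$ is finite and that $Z\subset L$ has affine span $L$. Writing each point of $Y$ as an affine combination of points of $Z$, we get a constant $K=K(Y,Z)$ such that
\begin{equation}\label{eq:span}
\max_{\y\in Y}\|g_tu_\y\Gamma\|\leqslant K\sup_{\y\in Z}\|g_tu_\y\Gamma\|\qquad(t\geqslant0,\ \Gamma\in\mathcal P).
\end{equation}

\begin{prop}\label{prop:chain}
Let $X$ be Besicovitch, $\mu$ Federer and $\f:X\to L$ continuous, with $(\f,\mu)$ good and nonplanar in $L$. For $v\geqslant1/n$, each of the following statements implies the next.
\begin{enumerate}
\item Some $\y_0\in L$ has $\sigma(\y_0)<v$.
\item There are a finite set $Y\subset L$ and $c>0$ such that
\begin{equation}\label{eq:crit}
\max_{\y\in Y}\|g_tu_\y\Gamma\|\geqslant c\qquad(t\geqslant0,\ \Gamma\in\mathcal P).
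\end{equation}
\item $\sigma(\f(x))\leqslant v$ for $\mu$-almost every $x$.
\end{enumerate}
\end{prop}

\begin{proof}
If (1) holds, then Lemma~\ref{lem:dani}(a) and \eqref{eq:mink} give (2) with $Y=\{\y_0\}$.

Assume (2). Almost every $z$ is the center of a ball $B$ such that $\f(B\cap S)$ has affine span $L$, the measure $\mu$ is finite and $D$-Federer on $\tilde B$, and all linear combinations of $1,f_1,\dots,f_n$ are $(C_0,\alpha)$-good on $\tilde B$, for some $D,C_0,\alpha$. It suffices to prove (3) on such a ball.

We check the hypotheses of Proposition~\ref{prop:nondiv} for $h(x)=g_tu_{\f(x)}$, with constants independent of $t$. By \eqref{eq:affine}, $\varphi_\Gamma$ is the length of a vector with at most $2^{n+1}$ coordinates, each $(C_0,\alpha)$-good. On any ball, one of them has supremum at least $2^{-n-1}$ times that of $\varphi_\Gamma$. Hence $\varphi_\Gamma$ is $(2^{(n+1)\alpha}C_0,\alpha)$-good. Next, \eqref{eq:span} with $Z=\f(B\cap S)$ gives $\|\varphi_\Gamma\|_{\mu,B}\geqslant c/K$, so we may take $\rho=\min\{\kappa,c/(2K)\}$.

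Fix $\varepsilon>0$ and take $\eta=e^{-\varepsilon t/n}$. Since $\delta_t\geqslant e^{-t}$ everywhere, we obtain for large $t\in\N$
\[
\mu\{x\in B\mid\delta_t(\f(x))<e^{-\varepsilon t}\}=O\bigl(t\,e^{-\alpha\varepsilon t/n}\bigr).
\]
This is summable. By the Borel--Cantelli lemma, almost every $x\in B$ lies in only finitely many of these sets, for each of $\varepsilon=1,\frac12,\frac13,\dots$. For such $x$, Lemma~\ref{lem:dani}(b) gives $\sigma(\f(x))\leqslant v$.
\end{proof}

To apply this to manifolds, give $\R^d$ the maximum metric, so that balls are cubes. Lebesgue measure $\vol$ is Federer, and Besicovitch's covering theorem \cite[Chapter I]{G} says that $\R^d$, and hence each open subset of it, is Besicovitch. The next lemma is due to \cite[Proposition 3.4]{KM} and \cite{K1}. We do not need the value of $\alpha$, so Taylor approximation and a standard subdivision argument are enough.

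\begin{lem}\label{lem:good}
If $\f:U\to L$ is nondegenerate in $L$ at $z$, then $(\f,\vol)$ is good and nonplanar in $L$ at $z$.
\end{lem}

\begin{proof}
The linear combinations of $1,f_1,\dots,f_n$ are the functions $\varphi=\psi\circ\f$ with $\psi$ affine on $L$. Let $l$ be as in the definition of nondegeneracy. If $\partial^\beta\varphi(z)=0$ for all $|\beta|\leqslant l$, then $\psi=0$. This proves nonplanarity. It also shows that $\max_{|\beta|\leqslant l}|\partial^\beta\varphi(z)|$ is a norm on the finite-dimensional space of these $\varphi$. We may assume that $\varphi$ has norm $1$. Write $\|\cdot\|_Q$ for the supremum norm on a cube $Q$.

There are an integer $m\geqslant2$ and $b\in(0,1)$, depending only on $d$ and $l$, with the following property. If $Q$ is cut into $m^d$ equal subcubes and $P$ is a polynomial of degree at most $l$, then $|P|\geqslant3b\|P\|_Q$ everywhere on some subcube, and somewhere on every subcube. To see this, rescale $Q$ to the unit cube and use equivalence of norms twice. First, $P$ has Lipschitz constant $O(\|P\|_Q)$ on $Q$, so for large $m$ we have $|P|\geqslant\frac12\|P\|_Q$ throughout some subcube. Second, with $m$ fixed, the supremum on each subcube is a norm on these polynomials.

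Now let $Q$ have center $x$ and radius $r\leqslant1$, and lie in a small neighborhood $V$ of $z$. Let $P$ be the Taylor polynomial of $\varphi$ of degree $l$ at $x$. If $V$ is small enough, then $|\partial^\beta\varphi(x)|\geqslant1/2$ for some $|\beta|\leqslant l$. So the polynomial $\xi\mapsto P(x+r\xi)$ has a coefficient of size at least $r^l/(2\,l!)$, whence $\|P\|_Q\geqslant c(d,l)r^l$. By Taylor's theorem, $r^{-l}\|\varphi-P\|_Q\to0$ as $V$ shrinks, uniformly in $\varphi$ and $Q$. We can therefore fix $V$ so that always $\|\varphi-P\|_Q\leqslant b\|P\|_Q$. Then
\[
|\varphi|\geqslant2b\|P\|_Q\geqslant b\|\varphi\|_Q
\]
everywhere on some subcube of $Q$, and somewhere on every subcube.

Subdivide $Q$ repeatedly. Each cube $Q'$ of generation $i$ has $\|\varphi\|_{Q'}\geqslant b^i\|\varphi\|_Q$. If $i<k$, it thus has a subcube on which $|\varphi|\geqslant b^k\|\varphi\|_Q$. Discarding these subcubes for $i=0,\dots,k-1$ gives
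\[
\vol\{x\in Q\mid|\varphi(x)|<b^k\|\varphi\|_Q\}\leqslant(1-m^{-d})^k\vol(Q)\qquad(k\geqslant0).
\]
So $\varphi$ is $(b^{-\alpha},\alpha)$-good on $V$, where $b^\alpha=1-m^{-d}$.
\end{proof}

We can now prove the general form of the main theorem \cite[Theorem~3.3]{Z}.

\begin{thm}\label{thm:general}
Under the hypotheses of Proposition~\ref{prop:chain}, we have $\sigma(\f(x))=\inf_{\y\in L}\sigma(\y)$ for $\mu$-almost every $x$. Moreover,
\[
\sigma(\f_*\mu)=\sigma(L)=\inf_{\y\in L}\sigma(\y)=\inf_{x\in\supp\mu}\sigma(\f(x)).
\]
\end{thm}

\begin{proof}
Let $v_0=\inf_L\sigma\geqslant1/n$. Then $\sigma\circ\f\geqslant v_0$ everywhere. The reverse inequality holds almost everywhere: this is trivial if $v_0=\infty$, and otherwise follows from Proposition~\ref{prop:chain} with $v=v_0+1/k$, $k\in\N$. Hence $\sigma(\f_*\mu)$ and the last infimum both equal $v_0$. By Lemma~\ref{lem:good}, the same reasoning applies to an affine parametrization of $L$, so $\sigma(L)=v_0$.
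\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cover $M$ by countably many local parametrizations. By Lemma~\ref{lem:good}, Theorem~\ref{thm:general} applies to each. So almost every point of $M$ has exponent $\inf_L\sigma=\sigma(L)$, and no point of $M\subset L$ has a smaller one.
\end{proof}

The proof also gives a criterion for computing $\sigma(L)$, which plays the role of \cite[Corollary 3.4]{Z}.

\begin{cor}\label{cor:formula}
Fix a finite set $Y$ with affine span $L$. Then $\sigma(L)$ is the infimum of those $v\geqslant1/n$ for which \eqref{eq:crit} holds with some $c>0$.
\end{cor}

\begin{proof}
By \eqref{eq:span}, statement (2) of Proposition~\ref{prop:chain} can be tested on this $Y$. It holds when $v>\sigma(L)$, and it implies $v\geqslant\sigma(L)$.
\end{proof}

\section{An example: hyperplanes}

\begin{thm}[{\cite[Theorem 1.4]{Z}}]
Let $n\geqslant2$ and $\ba\in\R^n$, and let $L$ be the image of
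\[
(x_1,\dots,x_{n-1})\mapsto(a_1x_1+\dots+a_{n-1}x_{n-1}+a_n,\,x_1,\dots,x_{n-1}).
\]
Then
\[
\sigma(L)=\max\Bigl\{\frac1n,\ \frac{\sigma(\ba)}{n+(n-1)\sigma(\ba)}\Bigr\},
\]
where the second entry means $1/(n-1)$ if $\sigma(\ba)=\infty$.
\end{thm}

The quantity written $\omega(\ba)$ in Zhang's statement is the exponent of $\ba$ as a column matrix, which is our $\sigma(\ba)$.

\begin{proof}
We use Corollary~\ref{cor:formula} and \eqref{eq:affine}. For $j<n$, the linear map $\w\mapsto(\w'+\w''\wedge\y)_{\y\in Y}$ is injective on $\bigwedge^j\R^{n+1}$. Indeed, for $\w$ in its kernel, $\w''\wedge\xi=0$ for all $\xi$ in the $(n-1)$-dimensional linear part of $L$. A nonzero $(j-1)$-vector annihilates a space of dimension at most $j-1$, so $\w''=0$, and then $\w'=0$. Nonzero integral $\w$ have norm at least $1$, so ranks $j<n$ never obstruct \eqref{eq:crit}.

For $j=n$, nonzero integral $\w$ correspond to nonzero $(\q,p)\in\Z^n\times\Z$, with $\|\w''\|=\|\q\|$ and $\|\w'+\w''\wedge\y\|=|\q\cdot\y+p|$. Allowing imprimitive $\w$ does not affect \eqref{eq:crit}. Put $\p=(q_2,\dots,q_n,p)$. As a function of $x_1,\dots,x_{n-1}$, the expression $\q\cdot\y+p$ has coefficient vector $q_1\ba+\p$. Also $|q_1|\leqslant\|\q\|=O(|q_1|+\|q_1\ba+\p\|)$. With $\tau=1-(n-1)v$, it follows that
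\[
\max_{\y\in Y}\|g_tu_\y\w\|\asymp\max\bigl\{e^{nvt}\|q_1\ba+\p\|,\ e^{-\tau t}|q_1|\bigr\}.
\]
If $\tau\leqslant0$, the right side is at least $1$. If $\tau>0$, apply Lemma~\ref{lem:dani} to $\ba$, with exponent $nv/\tau$ and time $\tau t$. It shows that \eqref{eq:crit} holds if $\sigma(\ba)<nv/\tau$ and fails if $\sigma(\ba)>nv/\tau$. Solving for $v$ gives the formula.
\end{proof}

\section{Further remarks}

Almost every point of $\R^n$ has exponent $1/n$. The case $L=\R^n$ of our argument is therefore a complete proof of the Kleinbock--Margulis theorem that nondegenerate manifolds are extremal.

The measure estimate is weaker than theirs. Summing Proposition~\ref{prop:nondiv} over $t$, with $\eta^n=e^{1-t}$, bounds the measure of $\{x\in B\mid\lambda_1(h(x)\Z^{n+1})<\varepsilon\}$ by $O(\varepsilon^{\alpha/n}\log(1/\varepsilon))$ as $\varepsilon\to0$. The bound in \cite{KM} is $O(\varepsilon^\alpha)$. This loss does not affect Diophantine exponents, because $\varepsilon$ decays exponentially in $t$ and so every positive power of it is summable.

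\begin{thebibliography}{DFSU}

\bibitem[BS]{BS} E. Breuillard and N. de Saxc\'e, \emph{A subspace theorem for manifolds}, arXiv:2101.04055.

\bibitem[C]{C} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem[DFSU]{DFSU} T. Das, L. Fishman, D. Simmons and M. Urba\'nski, \emph{Extremality and dynamically defined measures, part I: Diophantine properties of quasi-decaying measures}, Selecta Math. 24 (2018), 2165--2206.

\bibitem[EMM]{EMM} A. Eskin, G. A. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998), 93--141.

\bibitem[G]{G} M. de Guzm\'an, \emph{Differentiation of integrals in $\R^n$}, Lecture Notes in Math. 481, Springer, 1975.

\bibitem[K1]{K1} D. Kleinbock, \emph{Extremal subspaces and their submanifolds}, Geom. Funct. Anal. 13 (2003), 437--466.

\bibitem[K2]{K2} D. Kleinbock, \emph{An extension of quantitative nondivergence and applications to Diophantine exponents}, Trans. Amer. Math. Soc. 360 (2008), 6497--6523.

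\bibitem[K3]{K3} D. Kleinbock, \emph{An `almost all versus no' dichotomy in homogeneous dynamics and Diophantine approximation}, Geom. Dedicata 149 (2010), 205--218.

\bibitem[KLW]{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. 10 (2004), 479--523.

\bibitem[KM]{KM} D. Kleinbock and G. A. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998), 339--360.

\bibitem[M]{M} K. Mahler, \emph{On compound convex bodies I}, Proc. London Math. Soc. (3) 5 (1955), 358--379.

\bibitem[S]{S} N. de Saxc\'e, \emph{Non-divergence in the space of lattices}, Groups Geom. Dyn. 17 (2023), 993--1003.

\bibitem[Sp]{Sp} V. G. Sprind\v{z}uk, \emph{Mahler's problem in metric number theory}, Transl. Math. Monogr. 25, Amer. Math. Soc., 1969.

\bibitem[Z]{Z} Y. Zhang, \emph{Diophantine exponents of affine subspaces: the simultaneous approximation case}, J. Number Theory 129 (2009), 1976--1989. Statement numbers refer to arXiv:0809.0176.

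\end{thebibliography}

\end{document}
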